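\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[A trichotomy for expansions of Presburger arithmetic]{A trichotomy for expansions of Presburger arithmetic whose unary sets are $k$-automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge 2$ and let $\calM$ be an expansion of $(\N,+)$ in which every definable subset of $\N$ is $k$-automatic. We show that $\calM$ has the same definable sets, in all arities, as one of $(\N,+)$, $(\N,+,k^\N)$ and $(\N,+,V_k)$. This extends the dichotomy of Bell, Block Gorman and Schulz from unary sets to all $k$-automatic relations. We also prove Schulz's conjecture that every proper expansion of $(\N,+,k^\N)$ defines a new subset of $\N$. The results hold in every Pisot numeration system.
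\end{abstract}

\maketitle

\section{Introduction}

A relation $X\subseteq\N^d$ is {\bf $k$-automatic} if a finite automaton can decide membership in $X$ by reading the base-$k$ expansions of the $d$ coordinates in parallel. By the B\"uchi--Bruy\`ere theorem \cite{Buc60,BHMV94}, these relations are the definable sets of $(\N,+,V_k)$, where $V_k(x)$ is the largest power of $k$ dividing $x$.

Between $(\N,+)$ and $(\N,+,V_k)$ lies the expansion $(\N,+,k^\N)$ by the set of powers of $k$, which Semenov \cite{Sem80} showed to be different from $(\N,+,V_k)$. B\`es \cite{Bes97} proved that $k^\N$ can be defined from addition and any $k$-automatic set that is not Presburger definable. Bell, Block Gorman and Schulz \cite{BBS26} then proved a dichotomy for \emph{unary} $k$-automatic sets: such a set is either definable in $(\N,+,k^\N)$ or, together with addition, defines $V_k$. They asked what happens in higher arity, and whether definability in $(\N,+,k^\N)$ can be decided.

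Over Presburger arithmetic, questions about relations reduce to questions about unary sets, because every proper expansion of $(\N,+)$ defines a new subset of $\N$. This is a theorem of Michaux and Villemaire \cite{MV96}. Schulz \cite[Conjecture 1.2]{Sch26} conjectured that $(\N,+,k^\N)$ has the same property, and observed that the dichotomy in all arities would follow. He proved the conjecture for expansions by sets $X\subseteq\N^d$ with $|X\cap[0,n]^d|=o(n)$. To our knowledge this is the strongest earlier result. It leaves open, for example, the case in which $X$ is the graph of a $k$-automatic function $\N\to\N$.

We settle these problems with the following classification, in which nothing is assumed about relations of higher arity.

\begin{thm}\label{thm:main}
Let $k\ge2$ and let $\calM$ be an expansion of $(\N,+)$ in which every definable subset of $\N$ is $k$-automatic. Then $\calM$ has the same definable sets, in all arities, as exactly one of
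\[
(\N,+),\qquad (\N,+,k^\N),\qquad (\N,+,V_k).
\]
Moreover, every proper expansion of any of these three structures defines a subset of $\N$ which that structure does not define.
\end{thm}

Here an expansion is \emph{proper} if it defines a new relation. The second assertion contains Schulz's conjecture. The first gives the dichotomy in every arity.

\begin{cor}\label{cor:main}
Let $d\ge1$ and let $X\subseteq\N^d$ be $k$-automatic. If $X$ is not definable in $(\N,+,k^\N)$, then $(\N,+,X)$ defines every $k$-automatic relation.
\end{cor}

The B\"uchi--Bruy\`ere theorem extends to Pisot numeration systems \cite{BH97}, such as the Fibonacci system; see \S\ref{ss:enc} for the definitions. We work in this generality throughout. Theorem \ref{thm:main} is the case $U_n=k^n$ of the next statement.

\begin{thm}\label{thm:pisot}
Let $U=(U_n)$ be a Pisot numeration system. Then Theorem \ref{thm:main} holds with ``$k$-automatic'', $k^\N$ and $V_k$ replaced by ``$U$-automatic'', $\{U_n:n\in\N\}$ and $V_U$.
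\end{thm}

The main new ingredient is a study of \emph{porous} families, whose members have long gaps in every sufficiently long interval. Suppose that an expansion of $(\N,+,k^\N)$ has no new unary sets. We show that each definable function is, in any one of its variables, affine along arithmetic progressions outside a porous set. We also show that a point of a porous set is determined by the shape of the set around it at all scales, and that this shape can be described by boundedly many powers of $k$. An integer variable can therefore be traded for finitely many variables ranging over $k^\N$, and induction on the number of integer variables finishes the argument.

In \S\ref{sec:pre} we collect background. In \S\ref{sec:unary} we prove the dichotomy for unary sets in any Pisot system; for $U_n=k^n$ this is a short new proof of the theorem of \cite{BBS26}, which we do not assume. The reduction to unary sets is in \S\ref{sec:red} and uses no automata. We prove Theorem \ref{thm:pisot} in \S\ref{sec:gen}, and in \S\ref{sec:fur} we give applications, including a decision procedure.

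\section{Preliminaries}\label{sec:pre}

\subsection{Presburger arithmetic}

Coding an integer by its sign and absolute value, we regard each expansion of $(\N,+)$ as an expansion of $(\Z,+,<)$. Every element is definable, so parameters make no difference. A family $(X_y)_{y\in D}$ is {\bf definable} if $D$ and $\{(x,y):y\in D,\ x\in X_y\}$ are definable. We order $\Z^d$ by the supremum norm $\|\cdot\|$, breaking ties lexicographically. This is a definable well-order, so we can make definable choices by taking the {\bf first} element of a set.

Unless stated otherwise, intervals consist of integers, and the length of an interval is its cardinality. For $X\subseteq\Z$ and $q\ge1$ put
\[
\partial_qX=\{x\in\Z:\text{exactly one of $x$ and $x+q$ lies in $X$}\}.
\]

\begin{fact}[{\cite[Theorems 5.1 and 3.7]{MV96}}]\label{fact:mv}
Let $\calM$ be an expansion of $(\N,+)$. If every definable subset of $\N$ is eventually periodic, then $\calM$ has the same definable sets as $(\N,+)$. Otherwise $\calM$ defines an infinite subset of $\N$ with unbounded gaps between consecutive elements.
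\end{fact}

We call $\calM$ {\bf linearly bounded} if every definable $f:\N\to\N$ satisfies $f(n)=O(n)$. In such a structure, consecutive elements of a definable set of positive integers have bounded ratio.

\begin{lem}\label{lem:witness}
Let $(W_y)$ be a family of subsets of $\Z^d$ definable in a linearly bounded structure. There is $C$ such that each nonempty $W_y$ has an element of norm at most $C(\|y\|+1)$.
\end{lem}

\begin{proof}
Apply the definition to the function sending $n$ to the largest norm of the first element of a nonempty $W_y$ with $\|y\|\le n$ (or to $0$ if there is no such $y$).
\end{proof}

\subsection{Finite automata}

A language is {\bf sparse} if its number of words of length $n$ is bounded by a polynomial in $n$, and {\bf slender} if this number is bounded.

\begin{fact}[{\cite{SYZS92}; see also \cite[Proposition 7.1]{BM19}}]\label{fact:sparse}
Let $L$ be accepted by a deterministic finite automaton.
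\begin{enumerate}[\rm(a)]
\item If $L$ is sparse, it is a finite union of languages $u_0v_1^*u_1\cdots v_m^*u_m$ with $m\ge 0$ and the $v_i$ nonempty.
\item If $L$ is slender, one can take $m\le1$ in {\rm(a)}.
\item If $L$ is not sparse, there are a state $s$ lying on an accepting run and two distinct words of the same length that lead from $s$ to $s$.
\end{enumerate}
\end{fact}

An integer $t\ge1$ is a {\bf period} of a finite word if any two letters at distance $t$ agree; this holds vacuously when $t$ is at least the length. The Fine--Wilf theorem \cite{FW65} implies that a word of length at least $t+t'$ with periods $t$ and $t'$ has period $\gcd(t,t')$. By a period of a set on an interval we mean a period of its characteristic word there.

\subsection{Encoding sets of natural numbers}\label{ss:enc}

A {\bf Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$. A {\bf Pisot numeration system} is a sequence of integers $1=U_0<U_1<\cdots$ satisfying the linear recurrence whose characteristic polynomial is the minimal polynomial of a Pisot number $\beta$. We fix such a system. For $U_n=k^n$ we have $\beta=k$.

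Let $\Sigma$ be the set of nonnegative integers smaller than $\sup_nU_{n+1}/U_n$. For a word $w=w_{n-1}\cdots w_0$ over $\Sigma$, put $[w]=\sum w_iU_i$ and $w(\beta)=\sum w_i\beta^i$. The word $w$ is {\bf greedy} if $[w_{j-1}\cdots w_0]<U_j$ for all $j\le n$; leading zeros are allowed. The greedy words of length $n$, in lexicographic order, represent $0,1,\dots,U_n-1$. Taking suffixes and lowering digits both preserve greediness.

For $x\in\N$, let $r_n(x)$ be the value of the last $n$ digits of the greedy expansion of $x$. Let $V_U(x)$ be the least $U_n$ that has a nonzero digit in this expansion, with $V_U(0)=1$. The language of a set $X\subseteq\N^d$ consists of the words over $\Sigma^d$ whose $d$ components are greedy and represent a point of $X$. The set $X$ is {\bf $U$-automatic} if this language is regular, and {\bf sparse} if this language is sparse. We write
\[
P=\{U_n:n\in\N\},\qquad \calS_U=(\N,+,P),\qquad \calB_U=(\N,+,V_U).
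\]

\begin{fact}[Bruy\`ere--Hansel \cite{BH97}]\label{fact:bh}
A subset of $\N^d$ is $U$-automatic if and only if it is definable in $\calB_U$. The translations between automata and formulas are effective, so the theory of $\calB_U$ is decidable.
\end{fact}

In particular $(x,U_n)\mapsto r_n(x)$ is definable in $\calB_U$. By the pumping lemma, a $U$-automatic function increases the length of an expansion by at most a constant. Hence $\calB_U$ and all its reducts are linearly bounded.

\begin{fact}\label{fact:nip}
The theory of $\calS_U$ has NIP and that of $\calB_U$ does not. In particular $V_U$ is not definable in $\calS_U$.
\end{fact}

The first statement is a case of \cite[Theorem B]{LP20}. That theorem applies because $U_{n+1}/U_n\to\beta$, the recurrence is given by the minimal polynomial of $\beta$, and $(U_n)$ is eventually periodic modulo every integer. In $\calB_U$, the relation ``$U_n$ has a nonzero digit in $x$'' shatters every finite subset of $\{U_{hi}:i\in\N\}$ when $h$ is large.

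We need some linear algebra in the field $K=\Q(\beta)$, of degree $e$, say. As the trace form is nondegenerate, $U_n=\Tr(\alpha\beta^n)$ for some $\alpha\in K$. Thus $U_n=\alpha\beta^n+O(1)$ and $\alpha>0$. For $\xi\in K$ put
\[
T_n(\xi)=\Tr(\alpha\beta^n\xi).
\]
In base $k$ this is simply $k^n\xi$. We have $T_{n+j}(\xi)=T_n(\beta^j\xi)$ and $[w0^n]=T_n(w(\beta))$. If $\xi=\sum c_j\beta^j$ with $c_j\in\Q$, then $T_n(\xi)=\sum c_jU_{n+j}$.

We identify $K$ with $\Q^e$ using the basis $1,\beta,\dots,\beta^{e-1}$. Definability of subsets of $K$, and of functions into $K$ or $\Q$, is understood after clearing a common denominator. Multiplication by a fixed element of $K$, the trace, and membership in a finitely generated subgroup of $K$ are then Presburger definable. For fixed $\xi$ the map $U_n\mapsto T_n(\xi)$ is definable in $\calS_U$.

Call $\Lambda\subseteq K$ {\bf admissible} if $D\Lambda\subseteq\Z[\beta]$ for some integer $D\ge1$ and $\sigma(\Lambda)$ is bounded for each embedding $\sigma:K\to\mathbb C$ other than the identity. Finite sets are admissible, as are sums and differences of admissible sets. Since $\beta$ is a Pisot number, the set
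\[
\Lambda_0=\{w(\beta):w\in\Sigma^*\}
\]
is admissible. The following separation estimate is classical; compare \cite{Gar62}.

\begin{lem}\label{lem:sep}
Let $\Lambda$ be admissible. Then every bounded subset of $\Lambda$ is finite, and there are $\varepsilon>0$ and $C$ such that $|T_n(\xi)-T_n(\xi')|\ge\varepsilon U_n-C$ for all $n$ and all distinct $\xi,\xi'\in\Lambda$.
\end{lem}

\begin{proof}
The nonzero algebraic integer $D(\xi-\xi')$ has field norm at least $1$ in absolute value, and its images under the nonidentity embeddings are bounded. So $|\xi-\xi'|$ is bounded away from $0$. Finally $T_n(\xi-\xi')=\alpha\beta^n(\xi-\xi')+O(1)$, uniformly in $n,\xi,\xi'$.
\end{proof}

\subsection{Sparse sets}

We check that sparse automatic sets are definable in $\calS_U$. In base $k$ this is known; see \cite{Sem80} and \cite[Theorem 3.3]{Sch26}.

\begin{lem}\label{lem:cong}
Let $\gamma$ be a Pisot number with $\Q(\gamma)=K$, and let $m\ge1$. An expansion of $(\N,+)$ that defines $\gamma^\N\subseteq K$ also defines $\gamma^{m\N}$.
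\end{lem}

\begin{proof}
Write $\Nm$ for the field norm. Since $|\Nm(\gamma^\ell-1)|\sim\gamma^\ell$, there is a positive multiple $\ell$ of $m$ with $|\Nm(\gamma^\ell-1)|>2^e\gamma^{\ell/2}$. The multiplicative order $r$ of $\gamma$ modulo $(\gamma^\ell-1)\Z[\gamma]$ divides $\ell$. If $r<\ell$, then $0<|\Nm(\gamma^r-1)|\le2^e\gamma^{\ell/2}$, which is impossible because $\gamma^\ell-1$ divides $\gamma^r-1$. Hence
\[
\gamma^{\ell\N}=\{\eta\in\gamma^\N:\eta-1\in(\gamma^\ell-1)\Z[\gamma]\}.
\]
The set $\gamma^{m\N}$ is the union of the sets $\gamma^{mi}\gamma^{\ell\N}$ with $i<\ell/m$.
\end{proof}

The linear isomorphism $(T_0,\dots,T_{e-1}):K\to\Q^e$ sends $\beta^n$ to $(U_n,\dots,U_{n+e-1})$. So $\calS_U$ defines the map $U_n\mapsto\beta^n$, and by Lemma \ref{lem:cong} it defines each set $\{U_n:n\equiv i\pmod m\}$.

For a nonempty word $v$ put $\xi_v=v(\beta)/(\beta^{|v|}-1)$. Summing a geometric series gives
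\begin{equation}\label{eq:geom}
[v^j0^n]=T_{n+j|v|}(\xi_v)-T_n(\xi_v).
\end{equation}
In particular, for fixed words $u,v,w$ there are $\xi\in K$ and $c\in\Q$ with
\begin{equation}\label{eq:slender}
[uv^jw]=T_{j|v|}(\xi)+c\qquad\text{for all }j\in\N.
\end{equation}

We will often use that a finite union of images of definable maps on powers of $P$ is again such an image: one extra coordinate selects the map.

\begin{lem}\label{lem:sparse}
\begin{enumerate}[\rm(a)]
\item Every sparse $U$-automatic subset of $\N$ is definable in $\calS_U$, and is contained in $g(P^m)$ for some map $g:P^m\to\Z$ definable in $\calS_U$.
\item If $Y\subseteq\N$ is $U$-automatic and $\N\cap\partial_qY$ is sparse for some $q$, then $Y$ is definable in $\calS_U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Fact \ref{fact:sparse}(a), it suffices to treat the values of the words $u_0v_1^{j_1}u_1\cdots v_m^{j_m}u_m$ for fixed $u_i,v_i$. Let $n_i$ be the length of $v_i^{j_i}u_i\cdots v_m^{j_m}u_m$, and let $n_{m+1}=0$. By \eqref{eq:geom}, the value is $c+\sum_{i\le m} T_{n_i}(\xi_i)$ for fixed $c\in\Q$ and $\xi_i\in K$. The tuples $(n_i)$ that occur are those with $n_i-n_{i+1}-|u_i|\in|v_i|\N$ for $1\le i\le m$. Both the value and these conditions are definable in $\calS_U$ in terms of $(U_{n_1},\dots,U_{n_m})$.

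(b) The set $E=[0,q)\cup((\N\cap\partial_qY)+q)$ and its subset $E\cap Y$ are sparse and $U$-automatic, so (a) applies to both. A number $x\in\N$ lies in $Y$ if and only if the largest element of $E\cap(x-q\N)$ does.
\end{proof}

\section{Proof of the dichotomy for unary sets}\label{sec:unary}

This section proves the following two results. For $U_n=k^n$, the first recovers the theorem of \cite{BBS26} when combined with the second, which is due to B\`es \cite{Bes97} in that case.

\begin{thm}\label{thm:unary}
Let $Y\subseteq\N$ be $U$-automatic. Then either $\N\cap\partial_qY$ is sparse for some $q\ge1$, or $(\N,+,P,Y)$ defines $V_U$.
\end{thm}

\begin{prop}\label{prop:bes}
If $Y\subseteq\N$ is $U$-automatic and not eventually periodic, then $(\N,+,Y)$ defines $P$.
\end{prop}

As in \cite{BBS26}, we reach $V_U$ by using the additive basis property of non-sparse automatic sets \cite{BHS18}. We apply this idea to the set of positions at which a highly aperiodic block occurs in $Y$. In base $k$, the outcome is a definable set $G_n$ that contains $k^n\N$ and lies within a bounded distance of a fixed rational multiple of $k^n\Z$. We first show that such an approximation is enough. Throughout the section, a family indexed by $n$ is called definable if it is definable when indexed by $U_n$.

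\subsection{A criterion for defining $V_U$}

\begin{lem}\label{lem:grid}
Suppose that an expansion $\calM$ of $\calS_U$ defines a family $(G_n)_{n\in\N}$ of subsets of $\Z$ such that, for some $\varepsilon>0$ and $C$ and for all $n$:
\begin{enumerate}[\rm(i)]
\item $[w0^n]\in G_n$ for every $w\in\Sigma^*$;
\item any two elements of $G_n$ differ by at most $C$ or by at least $\varepsilon U_n$.
\end{enumerate}
Then $\calM$ defines $V_U$.
\end{lem}

\begin{proof}
We first code finite subsets of $P$. Choose $j_0$ with $U_{j_0}>2C$, and choose $h$ so large that for all $j$
\[
2U_j<\varepsilon U_{j+h}\qquad\text{and}\qquad\sum_{1\le i\le j/h}U_{j-ih}<U_j/4.
\]
Let $j\ge j_0$, let $A\subseteq\N$ be a finite set of integers congruent to $j$ modulo $h$, and let $x=\sum_{i\in A}U_i$. We claim that
\[
j\in A\iff \exists g\in G_{j+h}\ \ |x-g-U_j|<U_j/4.
\]
Let $g_0$ and $z$ be the sums of the $U_i$ with $i\in A$ and $i>j$, respectively $i<j$. Then $g_0\in G_{j+h}$ by (i), and $0\le z<U_j/4$. If $j\in A$, take $g=g_0$. If $j\notin A$, any $g$ as on the right satisfies $U_j/2<g_0-g<2U_j$, contrary to (ii). This proves the claim.

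Residues of indices modulo $h$ are definable. So, using one integer for each residue class and one bit for each $j<j_0$, we obtain a definable family of subsets of $P$ that includes all the finite ones.

Now for $x\in\N$ put $R_n(x)=\{r\in[0,U_n):x-r\in G_n\}$. This set contains $r_n(x)$ by (i). By (ii) it has at most $M$ elements, with $M$ independent of $x$ and $n$. Let $N$ be least with $x<U_N$. A sequence $(\rho_n)_{n\le N}$ with $\rho_n\in R_n(x)$ is described by $M$ finite subsets of $P$, the $i$th of which records the $U_n$ for which $\rho_n$ is the $i$th element of $R_n(x)$. Hence $\calM$ can quantify over such sequences.

The sequence $(r_n(x))_{n\le N}$ is the only one in which $\rho_N=x$ and, for $n<N$, $\rho_n$ is the remainder of $\rho_{n+1}$ on division by $U_n$. The quotients are bounded, so this is a definable condition. Thus $(x,U_n)\mapsto r_n(x)$ is definable. For $x>0$, $V_U(x)$ is the least $U_n$ with $r_{n+1}(x)\ne0$.
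\end{proof}

\subsection{Proof of Theorem \ref{thm:unary}}

Take a complete deterministic finite automaton, reading from left to right and with all states accessible, whose state after reading $w$ determines whether $w$ is greedy and, if so, whether $[w]\in Y$. For a word $u$ put
\[
I(u,n)=\{[uv]:|v|=n\text{ and $uv$ is greedy}\}.
\]
This is empty or is an interval of length at most $U_n$ starting at $[u0^n]$. For fixed $n$, the distinct nonempty sets $I(u,n)$ partition $\N$. The characteristic word of $Y$ on $I(u,n)$ depends only on $n$ and on the state $s$ reached by $u$. Denote this word by $\mathbf b_{s,n}$ and its least period by $\pi_{s,n}$, so that $\pi_{s,n}\le U_n$.

Call $s$ {\bf wild} if $\pi_{s,n}$ is unbounded in $n$. Since $I(uw,n)\subseteq I(u,n+|w|)$, any state from which a wild state can be reached is wild. Let $W$ be the language of words that lead to wild states.

\smallskip
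{\bf Case I: $W$ is sparse.} Let $q$ be a common multiple of the finitely many values $\pi_{s,n}$ with $s$ not wild. A word of length $N$ either lies in $W$ or has a shortest prefix $u\notin W$, and such a $u$ is empty or is a word of $W$ followed by one letter. So $[0,U_N)$ is a union of polynomially many (in $N$) singletons and intervals on which $Y$ has period $q$. Each of these contains at most $q$ points of $\partial_qY$. Hence $\N\cap\partial_qY$ is sparse.

\smallskip
{\bf Case II: $W$ is not sparse.} By Fact \ref{fact:sparse}(c) there are a wild state $s$, a word $u$ leading to $s$, and distinct words $a,b$ of the same length $\ell$ leading from $s$ to $s$. We work in the linearly bounded structure $(\N,+,P,Y)$.

The family $(I(u,n))_n$ is definable, since membership in it is decided by the first $|u|$ steps of the greedy algorithm. Hence $U_n\mapsto\pi_{s,n}$ is definable. By Lemma \ref{lem:witness} there is an integer $C_0$ such that, for every $r\ge1$, some $n$ has $\pi_{s,n}\ge r$ and $U_n\le C_0r$. Therefore
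\[
\Omega=\{n:U_n\le C_0\pi_{s,n}\}
\]
is infinite. As $\{U_n:n\in\Omega\}$ is definable, $\Omega$ has bounded gaps. We will discard finitely many elements of $\Omega$ when convenient; in particular we assume that $\mathbf b_{s,n}$ is nonempty for $n\in\Omega$.

For $n\in\Omega$, let $Z_n\subseteq\N$ be the set of positions at which an occurrence of $\mathbf b_{s,n}$ begins in the characteristic sequence of $Y$. This is a definable family. The distance between two distinct elements of $Z_n$ is a period of $\mathbf b_{s,n}$, so it is at least $U_n/C_0$.

\smallskip
\emph{An upper bound for $Z_n$.} We claim that the sets $O_n=\{r_n(x):x\in Z_n\}$ have bounded size. By Lemma \ref{lem:sep} for $\Lambda_0$, there is $\varepsilon_0>0$ such that, for large $n$, every nonempty $I(w,n)$ has length at least $\varepsilon_0U_n$. So the characteristic word of $Y$ on the $2U_n$ positions starting at $\min I(w,n)$ is a prefix of a concatenation of boundedly many words $\mathbf b_{s',n}$. For each $n$ there are therefore only boundedly many such words of length $2U_n$. In each of them, at most $C_0+1$ occurrences of $\mathbf b_{s,n}$ begin in the first half. Since $r_n(x)=x-\min I(w,n)$ for $x\in I(w,n)$, the claim follows.

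The family $(O_n)_{n\in\Omega}$ is definable in $\calB_U$. So the greedy words $v$ with $|v|\in\Omega$ and $[v]\in O_{|v|}$ form a slender regular language. By Fact \ref{fact:sparse}(b) and \eqref{eq:slender}, there are a finite set $F\subseteq K$ and a constant $C_1$ such that each element of $O_n$ is within $C_1$ of $T_n(F)$. Hence
\begin{equation}\label{eq:upper}
\text{each element of $Z_n$ is within $C_1$ of }T_n(\Lambda_0+F).
\end{equation}

\emph{A lower bound for $Z_n$.} For $w\in u\{a,b\}^*$, the word $w0^n$ is greedy and $[w0^n]\in Z_n$. The distinct greedy words $ua0^n$ and $ub0^n$ have different values, so $\delta=a(\beta)-b(\beta)$ is nonzero. Comparing the words of $u\{a,b\}^t$ with $ub^t$, we see that $Z_n-Z_n$ contains $\pm T_n(\delta\sum_{i<t}d_i\beta^{\ell i})$ for all $t$ and all $d_i\in\{0,1\}$. Let $h=\lceil\beta^\ell\rceil$, and let $H_n$ be the sum of $h$ copies of $Z_n-Z_n$. Then $H_n\supseteq T_n(\Gamma)$, where
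\[
\Gamma=\Big\{\pm\delta\sum_{i<t}d_i\beta^{\ell i}:t\in\N,\ d_i\in\{0,\dots,h\}\Big\}\subseteq\Z[\beta].
\]
The set $\Gamma$ is admissible. By greedy expansion in base $\beta^\ell$, every real number is within $|\delta|$ of $\Gamma$. Hence $\Lambda_0\subseteq\Gamma+F'$, where $F'=\{\xi\in\Lambda_0-\Gamma:|\xi|\le|\delta|\}$. This subset of $\Z[\beta]$ is finite by Lemma \ref{lem:sep}.

\smallskip
\emph{Conclusion.} For $n\in\Omega$ put $G_n=H_n+T_n(F')$. This family is definable and satisfies (i) of Lemma \ref{lem:grid}. By \eqref{eq:upper}, each element of $G_n$ is within $2hC_1$ of $T_n(\Lambda)$, for an admissible set $\Lambda$ independent of $n$. So Lemma \ref{lem:sep} gives (ii), after we discard finitely many elements of $\Omega$.

For the remaining $n>\min\Omega$, put $G_n=G_{n'}$, where $n'$ is the largest element of $\Omega$ below $n$. For $n<\min\Omega$, put $G_n=\Z$. Then (i) still holds. As $\Omega$ has bounded gaps, so does (ii), with new constants. By Lemma \ref{lem:grid}, $V_U$ is definable. \qed

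\subsection{Proof of Proposition \ref{prop:bes}}

We work in the linearly bounded structure $(\N,+,Y)$. By Fact \ref{fact:mv} it defines an infinite set $E_0$ of positive integers with unbounded gaps. Let $d(x)$ be the distance from $x\in E_0$ to the next element. By Lemma \ref{lem:witness} there is an integer $C$ such that, for each $r\ge1$, some $x\in E_0$ has $d(x)\ge r$ and $x\le Cr$. So the definable set $E=\{x\in E_0:x\le Cd(x)\}$ is infinite. Its consecutive elements have ratio at least $1+1/C$. Hence its greedy expansions without leading zeros form a slender regular language.

By Fact \ref{fact:sparse}(b) and \eqref{eq:slender}, $E$ differs by a finite set from
\[
\bigcup_{j<J}\{T_{t\ell}(\xi_j)+c_j:t\in\N\}
\]
for some $\ell,J\ge1$, positive $\xi_j\in K$, and $c_j\in\Q$. Multiplying $\xi_j$ by a power of $\beta^\ell$ affects only finitely many elements. So we may assume that $1\le\xi_j<\beta^\ell$ and that the pairs $(\xi_j,c_j)$ are distinct. The gaps of $E$ tend to infinity, so the $\xi_j$ are then distinct. Put $\Xi=\bigcup_j\xi_j\beta^{\ell\Z}$.

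The large elements $x=T_0(\eta)+c_j$ of $E$ correspond, in an order-preserving way, to the large elements $\eta=\beta^{t\ell}\xi_j$ of $\Xi$. Moving $J$ places forward in $E$ multiplies $\eta$ by $\beta^\ell$ and preserves $j$. Taking differences, we see that
\[
\big(T_0(\eta(\beta^\ell-1)\beta^{i\ell})\big)_{0\le i<e}
\]
is a definable function of $x$. No nonidentity embedding of $K$ fixes $\beta^\ell$, so $\Q(\beta^\ell)=K$, and this tuple is an invertible $\Q$-linear function of $\eta$. Thus the set of large elements of $\Xi$ is definable. Adding finitely many points, we see that each set $\Xi_j=\{\eta\in\Xi:\eta\ge\xi_j\}$ is definable.

Let $H=\{\eta\in K:\eta\Xi\subseteq\Xi\}$. This is a multiplicative monoid with $\beta^{\ell\Z}\subseteq H\subseteq\xi_0^{-1}\Xi$. So $H/\beta^{\ell\Z}$ is a finite submonoid of a group, and $H$ is a discrete subgroup of the positive reals. Write $H=\gamma^\Z$ with $\gamma>1$. Then $\gamma^m=\beta^\ell$ for some $m\ge1$, so $\gamma$ is a Pisot number generating $K$. The set
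\[
\gamma^\N=\{\eta:\eta\xi_j\in\Xi_j\text{ for all }j<J\}
\]
is definable. By Lemma \ref{lem:cong} so is $\beta^{\ell\N}$, hence so is $\beta^\N$, and hence so is $P=T_0(\beta^\N)$. \qed

\section{Reduction to unary sets}\label{sec:red}

In this section $P$ denotes any {\bf scale}: a set of integers $1=p_0<p_1<\cdots$ such that $a\le p_{n+1}/p_n\le b$ for all $n$, for some real $a>1$ and some integer $b$. Every Pisot numeration system is a scale. For an expansion $\calM$ of $(\N,+)$, let $\calM_1$ be the expansion of $(\N,+)$ by all subsets of $\N$ that are definable in $\calM$. We prove the following result.

\begin{thm}\label{thm:red}
Let $P$ be a scale and let $\calM$ be an expansion of $(\N,+,P)$. Suppose that $\calM_1$ is linearly bounded and that
\begin{itemize}
\item[$(*)$] for every $Y\subseteq\N$ definable in $\calM$ there are $q\ge1$ and a map $g:P^m\to\Z$ definable in $\calM$ such that $\partial_qY\subseteq g(P^m)$.
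\end{itemize}
Then $\calM$ and $\calM_1$ have the same definable sets.
\end{thm}

The difficulty is that $(*)$ concerns one set at a time, whereas a relation is a family of sets. We make the period $q$ uniform in families in \S\ref{ss:por}, and the map $g$ in \S\ref{ss:par}. In \S\ref{ss:fun} we pass from sets to functions and carry out the induction.

We begin with a lemma that needs neither hypothesis of the theorem. For $P=k^\N$ the idea is due to Schulz \cite[\S\S4--5]{Sch26}.

\begin{lem}\label{lem:code}
Let $\calM$ be any expansion of $(\N,+,P)$. Every subset of $P^m$ definable in $\calM$ is definable in $\calM_1$. If $\calM_1$ is linearly bounded, then so is $\calM$.
\end{lem}

\begin{proof}
Choose $h$ with $\sum_{i\ge1}a^{-ih}<a-1$. Call a tuple $(p_{n_1},\dots,p_{n_j})$ \emph{spaced} if $n_i\ge n_{i+1}+h$ for $i<j$. The sum of such a tuple lies in $[p_{n_1},p_{n_1+1})$. So a spaced tuple of given length can be recovered from its sum, definably in $(\N,+,P)$. Hence each $\calM$-definable set of spaced tuples is definable in $\calM_1$.

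Given a tuple in $P^m$, split its set of indices at the gaps of size at least $h$ and keep the least index of each part. This writes the tuple as $\tau(z)$, where $z$ is spaced of length at most $m$, and each coordinate of the map $\tau$ applies the successor function of $P$ at most $mh$ times to a coordinate of $z$. There are finitely many such maps $\tau$. Any $R\subseteq P^m$ is the union of the sets $\tau(\{z\text{ spaced}:\tau(z)\in R\})$, which gives the first assertion.

If $f:\N\to\N$ is definable in $\calM$, let $F(p)$ be the least element of $P$ exceeding $\max_{x\le p}f(x)$, for $p\in P$. Then $F$ is definable in $\calM_1$. If $F(p)=O(p)$, then $f(x)=O(x)$.
\end{proof}

For the rest of the section $\calM$ satisfies the hypotheses of Theorem \ref{thm:red}, and ``definable'' refers to $\calM$. By Lemma \ref{lem:code}, $\calM$ is linearly bounded.

\subsection{Porous families and uniform periods}\label{ss:por}

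\begin{defn}
A family $(B_y)$ of subsets of $\Z$ is {\bf porous} if for every $r\ge1$ there is $R$ such that, for all $y$, every interval of length $R$ has a subinterval of length $r$ disjoint from $B_y$. A set is porous if it is porous as a one-member family.
\end{defn}

Porosity is preserved by taking subsets, translates, reflections and finite unions. If a definable family is porous, the least possible $R$ is a definable function of $r$. So there is an integer $C\ge1$ such that $R=Cr$ works for all $r$; we call $C$ a {\bf porosity constant}. If we cut an interval of length $(2C)^{j+1}$ into $2C$ equal pieces, one piece then misses $B_y$. By induction, an interval of length $(2C)^j$ contains at most $(2C-1)^j$ points of $B_y$. Hence there is $\theta<1$ with
\begin{equation}\label{eq:power}
|B_y\cap I|=O(|I|^\theta)\qquad\text{uniformly in $y$ and in the interval $I$}.
\end{equation}
If a definable family is not porous, then definable choice gives $r\ge1$ and a definable map $R\mapsto(y_R,I_R)$, where $I_R$ is an interval of length $R$, such that
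\begin{equation}\label{eq:dense}
B_{y_R}\text{ meets every subinterval of $I_R$ of length $r$}.
\end{equation}

\begin{lem}\label{lem:union}
Let $(B_{y,p})_{y\in D,\,p\in P^m}$ be a porous definable family. Then the family of sets $B_y=\bigcup_{p\in P^m}B_{y,p}$ is porous.
\end{lem}

\begin{proof}
Suppose not, and take $r,y_R,I_R$ as in \eqref{eq:dense}. By linear boundedness, $\|y_R\|$ and the elements of $I_R$ are $O(R)$. By Lemma \ref{lem:witness}, each $x\in B_{y_R}\cap I_R$ lies in $B_{y_R,p}$ for some $p$ with $\|p\|=O(R)$. There are $O((\log R)^m)$ such $p$. So \eqref{eq:power} gives
\[
\lfloor R/r\rfloor\le|B_{y_R}\cap I_R|=O(R^\theta(\log R)^m),
\]
which is false for large $R$.
\end{proof}

A family of singletons is porous. So $g(P^m)$ is porous for every definable $g:P^m\to\Z$, and in particular the set $\partial_qY$ in $(*)$ is porous.

\begin{lem}\label{lem:div}
Let $\calQ$ be a set of positive integers such that $\{(Q,x):Q\in\calQ,\ x\ge1,\ Q\mid x\}$ is definable. Then $\calQ$ is finite.
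\end{lem}

\begin{proof}
Suppose not, and let $1=L_0<L_1<\cdots$ be the distinct values of $\operatorname{lcm}(\calQ\cap[1,r])$ for $r\in\N$. They form a definable set, and $L_i\mid L_{i+1}$. Moreover $L_i$ divides $x$ exactly when every $Q\in\calQ$ dividing $L_i$ divides $x$. So the map $v$ sending $x\ge1$ to the largest $L_i$ dividing $x$ is definable.

The ratios $L_{i+1}/L_i$ are bounded. Let $\varpi$ be a prime exceeding all of them. Then $\varpi$ divides no $L_i$ and no $L_{i+1}-L_i$. So there is a residue $c$ modulo $\varpi$ such that each of $L_i\equiv c$ and $L_i\not\equiv c$ holds infinitely often. Put $Y=\{x\ge1:v(x)\equiv c\pmod\varpi\}$, and use $(*)$ to find $q$ with $\partial_qY$ porous.

The sequence $\gcd(q,L_i)$ is eventually constant. Choose $i<j$ in the range where it is constant, with $L_i\in Y$ and $L_j\notin Y$, and let $L=L_{j+1}$. Then $L_i+L\N\subseteq Y$, while $L_j+L\N$ misses $Y$. As $\gcd(q,L)$ divides $L_j-L_i$, there is $t\ge1$ with $L_i+tq\equiv L_j\pmod L$. So for every $x\in L_i+L\N$, one of $x,x+q,\dots,x+(t-1)q$ lies in $\partial_qY$. This contradicts porosity.
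\end{proof}

The next argument is in the spirit of the use of local periodicity in \cite{Muc03,MV96}.

\begin{prop}\label{prop:period}
For every definable family $(X_y)$ of subsets of $\Z$ there is $q\ge1$ such that $(\partial_qX_y)$ is porous.
\end{prop}

\begin{proof}
Let $\calQ$ be the definable set of those $Q\ge1$ such that, for every $R$, some $X_y$ has least period $Q$ on some interval of length at least $R$. Let $Q\in\calQ$ and $t\ge1$. By the Fine--Wilf theorem, $Q$ divides $t$ if and only if some $X_y$ has both least period $Q$ and period $t$ on some interval of length at least $Q+t$. So $\calQ$ is finite by Lemma \ref{lem:div}. Let $q=\operatorname{lcm}\calQ$.

Suppose that the sets $B_y=\partial_qX_y$ do not form a porous family, and take $r,y_R,I_R$ as in \eqref{eq:dense}. Put $R_n=p_{n+1}-p_n$, so that $R_n\to\infty$. Let $Y$ be the set of positive integers whose characteristic word on $[p_n,p_{n+1})$ is that of $X_{y_{R_n}}$ on $I_{R_n}$, for every $n$. This set is definable, so $\partial_tY$ is porous for some $t$.

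Hence there are intervals $J_n\subseteq I_{R_n}$, with $|J_n|\to\infty$, on which $X_{y_{R_n}}$ has period $t$. Some $Q\le t$ is the least period for infinitely many $n$. Then $Q\in\calQ$, and so $Q\mid q$. For such an $n$ with $|J_n|\ge q+r$, the first $r$ points of $J_n$ lie outside $B_{y_{R_n}}$. This contradicts \eqref{eq:dense}.
\end{proof}

\subsection{Parametrizing porous families}\label{ss:par}

We next show that every porous definable family is covered by images of a fixed power of $P$. The first step is that sets of integers which can be labelled by distinct subsets of $P$ are porous.

\begin{lem}\label{lem:label}
Let $(B_z)$ be a definable family of subsets of $\Z$, and let $(A_{z,x})$, for $x\in B_z$, be a definable family of subsets of $P$. If $x\mapsto A_{z,x}$ is injective on $B_z$ for each $z$, then $(B_z)$ is porous.
\end{lem}

\begin{proof}
For $p\in P$ put $X_{z,p}=\{x\in B_z:p\in A_{z,x}\}$. Apply Proposition \ref{prop:period} to the family consisting of all $B_z$ and all $X_{z,p}$, and let $q$ be the resulting integer. If $x$ and $x+q$ both lie in $B_z$, then some $p$ lies in exactly one of $A_{z,x}$ and $A_{z,x+q}$. Hence
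\[
B_z\subseteq\partial_qB_z\cup\bigcup_{p\in P}\partial_qX_{z,p},
\]
and Lemma \ref{lem:union} applies.
\end{proof}

It follows that, on bounded parts of $P$, integer parameters can be replaced by parameters from $P$.

\begin{lem}\label{lem:embed}
Let $(A_y)_{y\in D}$ be a definable family of subsets of $P$, where $\varnothing\ne D\subseteq\Z^d$. There is a definable map $g:P^m\to D$ such that for all $y\in D$ and $\rho\in P$ there is $p\in P^m$ with $A_{g(p)}\cap[1,\rho]=A_y\cap[1,\rho]$.
\end{lem}

\begin{proof}
For $\rho\in P$, classify the elements $y\in D$ according to $A_y\cap[1,\rho]$, and let $D_\rho$ consist of the first element of each class. Fix $i\le d$ and let $B^i_\rho$ be the set of $i$th coordinates of elements of $D_\rho$. Label $x\in B^i_\rho$ by $A_y\cap[1,\rho]$, where $y$ is the first element of $D_\rho$ with $i$th coordinate $x$. The labels are distinct, so $(B^i_\rho)_{\rho\in P}$ is porous by Lemma \ref{lem:label}. By Lemma \ref{lem:union}, the single definable set
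\[
E=\{|x|:x\in B^i_\rho\text{ for some $i\le d$ and }\rho\in P\}
\]
is porous.

By $(*)$ we have $\partial_qE\subseteq g_0(P^{m_0})$ for some $q$ and some definable $g_0$. By porosity there is $J$ such that, for every $x$, one of $x+q,\dots,x+Jq$ is outside $E$. So $E\subseteq\bigcup_{0\le j<J}(g_0(P^{m_0})-jq)$. Hence $(E\cup-E)^d$, which contains every $D_\rho$, is contained in the image of a definable map $g$ on a power of $P$. Finally, replace the values of $g$ outside $D$ by a fixed element of $D$.
\end{proof}

Conversely, the points of a porous set have canonical labels. Let $(B_y)$ be a porous definable family with porosity constant $C$, and put $M=4bC$. For $x\in\Z$ and $0\le i<M$ define
\begin{equation}\label{eq:view}
A^i_{y,x}=\{p\in P:\ ip\le2(z-x)<(i+1)p\text{ for some }z\in B_y\}.
\end{equation}
These sets record, at each scale $p$, a coarse picture of $B_y$ to the right of $x$.

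\begin{lem}\label{lem:view}
If $x<x'$ lie in $B_y$, then there are $i<M$ and $p\in P$ with $p\le x'-x$ such that $p$ lies in exactly one of $A^i_{y,x}$ and $A^i_{y,x'}$.
\end{lem}

\begin{proof}
Let $\delta=x'-x$, and choose $p\in P$ with $p\le\delta<bp$. Suppose that no $i$ works for this $p$, and put $I=[x,x+Mp/2)$. For each $z\in B_y\cap I$ there is then $z'\in B_y$ with $|(z'-x')-(z-x)|<p/2$. In particular $z<z'<z+2\delta$. Starting from $z=x$ and iterating, we find that $B_y$ meets every subinterval of $I$ of length $2\delta$. But $|I|=2bCp>C\cdot2\delta$, contrary to the choice of $C$.
\end{proof}

\begin{prop}\label{prop:param}
For every porous definable family $(B_y)_{y\in D}$ there is a definable map $g:D\times P^m\to\Z$ with $B_y\subseteq g(y,P^m)$ for all $y\in D$.
\end{prop}

\begin{proof}
We may assume $D\neq\varnothing$. For each $i<M$, apply Lemma \ref{lem:embed} to the family $(A^i_{y,x})$, indexed by $(y,x)\in D\times\Z$, to get $g_i:P^{m_i}\to D\times\Z$. Let $y\in D$, $\rho\in P$ and $p^{(i)}\in P^{m_i}$ for $i<M$. By Lemma \ref{lem:view}, there is at most one $x\in B_y$ such that $2|x|\le\rho$ and
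\[
A^i_{y,x}\cap[1,\rho]=A^i_{g_i(p^{(i)})}\cap[1,\rho]\qquad\text{for all }i<M.
\]
Let $g(y,\rho,p^{(0)},\dots,p^{(M-1)})$ be this $x$ if it exists, and $0$ otherwise. By the choice of the $g_i$, every $x\in B_y$ is obtained, with any $\rho\ge2|x|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}\label{ss:fun}

For $f:\Z\to\Z$ write $\Delta_tf(x)=f(x+t)-f(x)$.

\begin{lem}\label{lem:affine}
For every definable family of functions $f_y:\Z\to\Z$ there are $q,n_0\ge1$ such that the sets
\[
B_y=\{x:\Delta_q^2f_y(x)\ne0\ \text{ or }\ |\Delta_qf_y(x)|\ge n_0\}
\]
form a porous family.
\end{lem}

\begin{proof}
Put $X^\pm_{y,t}=\{x:\pm\Delta_t^2f_y(x)>0\}$ for $t\ge1$. By Proposition \ref{prop:period} there is a single $q$ such that the sets $\partial_qX^\pm_{y,t}$, for all $y$, all $t$ and both signs, form a porous family. Since $t$ was a parameter, we may now take $t=q$.

Suppose that $(X^+_{y,q})_y$ is not porous, and take $r,y_R,I_R$ as in \eqref{eq:dense} for this family. Let $n\ge1$. For large $R$, the interval $I_R$ has a subinterval of length $r+2nq$ that misses $\partial_qX^+_{y_R,q}$. One of its first $r$ points lies in $X^+_{y_R,q}$. Hence for every $n$ there is a pair $(y,x)$ with $x+jq\in X^+_{y,q}$ for $0\le j\le2n$. As $q$ is fixed, we can choose this pair definably in $n$. Then
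\[
\Delta_{nq}^2f_y(x)=\sum_{0\le i,j<n}\Delta_q^2f_y(x+(i+j)q)\ge n^2.
\]
The left side is a definable function of $n$, so this contradicts linear boundedness. The same argument applies to $X^-_{y,q}$. Thus the sets $Z_y=\{x:\Delta_q^2f_y(x)\ne0\}$ form a porous family.

Next suppose that for every $n\ge1$ there is a pair $(y,x)$ with $|\Delta_qf_y(x)|\ge n$ and $x+jq\notin Z_y$ for $0\le j<n$. For such a pair $|\Delta_{nq}f_y(x)|=n|\Delta_qf_y(x)|\ge n^2$, and a definable choice again contradicts linear boundedness. So there is no such pair for some $n=n_0$. Then $B_y\subseteq\bigcup_{0\le j<n_0}(Z_y-jq)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
We show by induction on $d$ that, for every $m$, each definable function $\Z^d\times P^m\to\Z$ is definable in $\calM_1$. The theorem follows by taking characteristic functions.

Let $d=0$ and $f:P^m\to\Z$. The set $B=f(P^m)$ is porous. Being unary, it is definable in $\calM_1$, and so are the families $(A^i_x)_x$ attached to it by \eqref{eq:view}. The relations $\{(p,\rho)\in P^{m+1}:\rho\in A^i_{f(p)}\}$ are definable in $\calM_1$ by Lemma \ref{lem:code}. By Lemma \ref{lem:view}, $f(p)$ is the unique $x\in B$ with $A^i_x=A^i_{f(p)}$ for all $i<M$. So $f$ is definable in $\calM_1$.

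Now assume the statement for $d$, and consider a definable function $(x,y)\mapsto f_y(x)$, with $x\in\Z$ and $y\in\Z^d\times P^m$. Take $q$, $n_0$ and $B_y$ from Lemma \ref{lem:affine}. By Proposition \ref{prop:param} there is a definable map $g$ with
\[
E_y:=g(y,P^{m'})\supseteq B_y\cup(B_y+q)\cup[0,q).
\]
The three functions
\[
g(y,p),\qquad f_y(g(y,p)),\qquad \Delta_qf_y(g(y,p))
\]
have domain $\Z^d\times P^{m+m'}$, so they are definable in $\calM_1$ by induction.

Given $x$ and $y$, let $x_0$ be the element of $E_y\cap(x+q\Z)$ nearest to $x$, taking the smaller one in case of a tie. It exists because $[0,q)\subseteq E_y$. By the previous paragraph, $x_0$, $f_y(x_0)$ and $s=\Delta_qf_y(x_0)$ are functions of $(x,y)$ definable in $\calM_1$. If $x>x_0$, then none of $x_0,x_0+q,\dots,x$ lies in $B_y$. If $x<x_0$, then none of $x,x+q,\dots,x_0-q$ does. In both cases $\Delta_qf_y$ is constant on the progression between $x$ and $x_0$, endpoints included, and $|s|<n_0$. Therefore
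\[
f_y(x)=f_y(x_0)+s\cdot\frac{x-x_0}{q},
\]
where $x=x_0$ or $|s|<n_0$. Only multiplications by finitely many constants are involved, so this defines $f_y(x)$ in $\calM_1$.
\end{proof}

\section{Proof of the trichotomy: general case}\label{sec:gen}

We return to a Pisot numeration system $U$, with $P=\{U_n:n\in\N\}$. Two propositions remain. For $U_n=k^n$, the first is Schulz's conjecture.

\begin{prop}\label{prop:mvS}
An expansion $\calM$ of $\calS_U$ that defines no new subset of $\N$ has the same definable sets as $\calS_U$.
\end{prop}

\begin{proof}
The structure $\calM_1$ has the same definable sets as $\calS_U$, so it is linearly bounded. Let $Y\subseteq\N$ be definable in $\calM$. Then $Y$ is definable in $\calS_U$. So it is $U$-automatic, and $(\N,+,P,Y)$ does not define $V_U$, by Fact \ref{fact:nip}. By Theorem \ref{thm:unary}, $\N\cap\partial_qY$ is sparse for some $q$. As $\partial_qY$ has only finitely many negative elements, Lemma \ref{lem:sparse}(a) gives $(*)$. Now apply Theorem \ref{thm:red}.
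\end{proof}

The second is proved by a Myhill--Nerode argument.

\begin{prop}\label{prop:mvB}
An expansion $\calM$ of $\calB_U$ that defines no new subset of $\N$ has the same definable sets as $\calB_U$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:code}, $\calM$ is linearly bounded. Let $X\subseteq\N^d$ be definable in $\calM$, with language $L\subseteq(\Sigma^d)^*$. For a word $v$ put $R(v)=\{w:wv\in L\}$. This set is invariant under adding and deleting leading zeros, and is empty unless all components of $v$ are greedy. We code a greedy $v$ of length $n$ by $([v],U_n)$, and a word $w\in R(v)$ by $[w0^n]$. Since $w0^n$ is greedy and $\calM$ defines digits, the relation $w\in R(v)$ is definable in terms of these codes.

Whenever $|v|=|v'|=n$ and $R(v)\ne R(v')$, take a word in their symmetric difference whose code has least norm. Do the same for each nonempty $R(v)$ with $|v|=n$. The largest of these finitely many norms is a definable function of $U_n$, so it is $O(U_n)$. After deleting leading zeros, all the chosen words therefore have length at most a constant $C$.

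Let $\tau(v)=\{w\in R(v):|w|\le C\}$, which takes finitely many values. We have shown that $|v|$ and $\tau(v)$ determine $R(v)$. They therefore determine $R(cv)=\{w:wc\in R(v)\}$ for each letter $c$. So we can write
\[
\tau(cv)=\Phi_{|v|}(c,\tau(v)),
\]
where we set $\Phi_n(c,S)=\varnothing$ if $S$ is empty or is not of the form $\tau(v)$ with $|v|=n$.

The maps $\Phi_n$ range over a finite set. For each $\Phi$, the set $\{U_n:\Phi_n=\Phi\}$ is a definable subset of $\N$, and hence is $U$-automatic. Since $U_n=[10^n]$, the sequence $(\Phi_n)$ is eventually periodic. A finite automaton reading $v$ from right to left can thus compute $\tau(v)$. As $v\in L$ exactly when $\tau(v)$ contains the empty word, $L$ is regular. By Fact \ref{fact:bh}, $X$ is definable in $\calB_U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pisot} and \ref{thm:main}]
The assertion about proper expansions consists of Fact \ref{fact:mv} and Propositions \ref{prop:mvS} and \ref{prop:mvB}. The three structures have different definable sets, by Fact \ref{fact:nip} and because $P$ is not eventually periodic.

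Let $\calM$ be an expansion of $(\N,+)$ whose definable subsets of $\N$ are all $U$-automatic. If they are all eventually periodic, then $\calM$ has the same definable sets as $(\N,+)$, by Fact \ref{fact:mv}. Otherwise $\calM$ defines $P$, by Proposition \ref{prop:bes}. If all its unary definable sets are definable in $\calS_U$, then Proposition \ref{prop:mvS} applies. If one of them is not, then $\calM$ defines $V_U$, by Lemma \ref{lem:sparse}(b) and Theorem \ref{thm:unary}, and Proposition \ref{prop:mvB} applies.
\end{proof}

Corollary \ref{cor:main}, and its analogue for $U$, follow on taking $\calM=(\N,+,X)$, all of whose definable sets are automatic by Fact \ref{fact:bh}.

\section{Further results}\label{sec:fur}

Our first application answers the decidability question at the end of \cite{BBS26}, in every arity.

\begin{cor}\label{cor:decide}
Fix a Pisot numeration system $U$. Given an automaton for a $U$-automatic set $X\subseteq\N^d$, one can decide whether $X$ is definable in $\calS_U$. One can moreover compute a definition of $X$ in $\calS_U$ if it is, and a definition of $V_U$ in $(\N,+,X)$ if it is not.
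\end{cor}

\begin{proof}
Search in parallel for the two kinds of definition. Each candidate formula can be tested, by Fact \ref{fact:bh}. By Theorem \ref{thm:pisot}, exactly one of the searches succeeds.
\end{proof}

Together with Fact \ref{fact:nip}, Theorem \ref{thm:pisot} also shows that the dichotomy coincides with a model-theoretic dividing line.

\begin{cor}
A $U$-automatic set $X\subseteq\N^d$ is definable in $\calS_U$ if and only if the theory of $(\N,+,X)$ has NIP.
\end{cor}

The application to two bases in \cite[\S5]{BBS26} now extends to relations.

\begin{cor}
Let $k,\ell\ge2$ be multiplicatively independent. Let $X\subseteq\N^d$ be $k$-automatic and $Y\subseteq\N^{d'}$ be $\ell$-automatic, with neither definable in $(\N,+)$. Then $(\N,+,X,Y)$ fails to define multiplication exactly when $X$ is definable in $(\N,+,k^\N)$ and $Y$ is definable in $(\N,+,\ell^\N)$.
\end{cor}

\begin{proof}
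If both conditions hold, the structure is a reduct of $(\N,+,k^\N,\ell^\N)$, which does not define multiplication \cite{Sch25}. Otherwise, by Theorem \ref{thm:main}, it defines $V_k$ and $\ell^\N$, or $V_\ell$ and $k^\N$. With addition, either pair defines multiplication \cite{Bes97}.
\end{proof}

The search in Corollary \ref{cor:decide} comes with no useful bound on its running time.

\begin{ques}
For fixed $k$ and $d\ge2$, can one decide in polynomial time whether the subset of $\N^d$ accepted by a given deterministic automaton is definable in $(\N,+,k^\N)$?
\end{ques}

The argument of \S\ref{sec:red} relies throughout on linear boundedness, which fails for predicates that grow faster than exponentially.

\begin{ques}
Does every proper expansion of $(\N,+,\{n!:n\in\N\})$ define a new subset of $\N$?
\end{ques}

\end{document}
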